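\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setenumerate{label=\textup{(\roman*)},noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\torso}{torso}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\topn}{top}

\begin{document}
\title[Centered colorings via torsos]{Centered colorings of $K_t$-minor-free graphs via torsos of annotated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring is $q$-centered if every connected subgraph receives more than $q$ colors or has a color that occurs exactly once. We prove that, for every $t\geq 4$, graphs with no $K_t$ minor have $q$-centered colorings with $\Oh(q^{t-2}\log q)$ colors. The best previous bound was $\Oh(q^{t-1})$, and $\Omega(q^{t-2})$ colors are sometimes necessary. Thus the exponent is exactly $t-2$. The proof studies the graph annotated with an unbreakable set of vertices, and it uses the recent characterization of annotated graphs that have a forest as a torso.
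\end{abstract}

\maketitle

\section{Introduction}

Many inductive arguments about graph minors do not handle the whole graph at once. They handle one set of vertices, and treat the rest of the graph as a source of connections between these vertices. The natural object in such an argument is an \emph{annotated graph} $(G,S)$, where $S\subseteq V(G)$. The connections are recorded by $\torso_G(S)$, the graph on $S$ in which two vertices are adjacent when $G$ has a path between them with no internal vertex in $S$.

Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite{DHMMRS} recently began a systematic study of torsos of annotated graphs and their obstructions. Most of their characterizations are approximate, but the one for forests is exact (Theorem~\ref{thm:forest} below). We use it, along with a new exact separation lemma, to determine an exponent that has been open in the theory of sparse graphs.

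A coloring of the vertices of a graph $G$ is \emph{$q$-centered} if, on every connected subgraph of $G$, it uses more than $q$ colors or uses some color exactly once. We write $\cen_q(G)$ for the least number of colors in such a coloring. These colorings were introduced by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, who showed that they characterize classes of bounded expansion. Any $q$ color classes induce a subgraph of treedepth at most $q$. For this reason, the number of colors governs the running time of many algorithms on sparse graphs.

Pilipczuk and Siebertz~\cite{PS} proved that $\cen_q$ is bounded by a polynomial in $q$ on $K_t$-minor-free graphs, with a large and non-explicit degree. D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} constructed $K_t$-minor-free graphs that need $\Omega(q^{t-2})$ colors. Hodor, La, Micek, and Rambaud~\cite[Theorem~1.1]{HLMR} then proved the upper bound $\Oh(q^{t-1})$, which leaves the exponent undetermined between $t-2$ and $t-1$. We show that the lower bound has the right exponent.

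\begin{theorem}\label{thm:main}
For every integer $t\geq4$ there exists a constant $c_t$ such that, for every $K_t$-minor-free graph $G$ and every integer $q\geq 2$,
\[
\cen_q(G)\leq c_t\cdot q^{t-2}\log q .
\]
\end{theorem}

Theorem~\ref{thm:main} is tight up to the factor $\log q$. For $t=5$ it gives $\Oh(q^3\log q)$, so the bound of~\cite{DFMS} for planar graphs extends to all $K_5$-minor-free graphs. The theorem is proved in Section~\ref{sec:proof}.

\subsection{Outline of the proof}
The bound $\Oh(q^{t-1})$ is a product of two factors. The graph is partitioned so that the quotient has treewidth at most $t-2$, which costs $q^{t-2}$ colors. The parts can be large, and their vertices are told apart by a layer index modulo roughly $q$. This second factor cannot simply be omitted on small parts. A connected subgraph could then travel through small parts, cross many layers unnoticed, and return to a large part.

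We decompose $G$ along separations of order at most $t-2$ into unbreakable sets, called \emph{cores}, and we give the torso of each core its own layering. In Section~\ref{sec:cores} we show that a core cannot meet many branch sets on the large side of a $K_{t-2,N}$ model. Consequently, the last of the $t-2$ levels of the partition is path-like inside a core, and it costs a factor of $\log q$ instead of $q$ (Section~\ref{sec:strips}). This level can still run through a long sequence of cores. By Theorem~\ref{thm:forest}, it leaves every newly entered core through a bounded set of \emph{exits}. We remove the exits before any large part of that core, and therefore they need no layer index. The palette is then a sum $q^{t-2}+(q^{t-3}\log q)\cdot q$.

\subsection{Related ideas}
Several ingredients are adapted from earlier work. The top-down partition follows the chordal partitions of van den Heuvel et al.~\cite{vdH}. Lemma~\ref{lem:layers} is a version, for torsos, of the layer colorings of Hodor, La, Micek, and Rambaud~\cite{HLMR}. The same authors obtain path-like partitions by excluding a star whose branch sets contain members of a given family~\cite{HLMRw}. Combining a dyadic order with distinct colors on nearby positions goes back to the treatment of outerplanar graphs in~\cite{DFMS}. The final greedy coloring follows~\cite{PS}.

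\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are binary. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. Two disjoint sets are \emph{adjacent} if an edge joins them, and $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. An \emph{$S$-rooted model} of a graph is a minor model in which every branch set meets $S$.

\begin{theorem}[{\cite[Theorem~4]{DHMMRS}}]\label{thm:forest}
If an annotated graph $(G,S)$ has no $S$-rooted model of $K_3$, then $\torso_G(S')$ is a forest for some $S'$ with $S\subseteq S'\subseteq V(G)$.
\end{theorem}

A \emph{separation} of $G$ is a pair $(A,B)$ of sets with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A set $W$ is \emph{$(s,k)$-unbreakable} if every separation $(A,B)$ of order at most $k$ satisfies $|A\cap W|\leq s$ or $|B\cap W|\leq s$. An \emph{adhesion set} of a tree decomposition is the intersection of the bags of two adjacent nodes.

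\begin{theorem}[Cygan et al.~\cite{CKL}]\label{thm:unbreakable}
For every positive integer $k$, every graph $G$ has a tree decomposition whose adhesion sets have size at most $k$ and whose bags are $((k+1)^5,k)$-unbreakable in $G$.
\end{theorem}

A \emph{layering} of a graph is an integer-valued function on its vertices whose values on adjacent vertices differ by at most $1$. A graph has \emph{layered treewidth} at most $k$ if it has a layering and a tree decomposition such that every bag has at most $k$ vertices of each value. The \emph{completion} of a bag is the subgraph it induces, with each of its adhesion sets made into a clique. The next statement combines the Graph Minor Structure Theorem~\cite{RS} with the bound of Dujmovi\'c, Morin, and Wood~\cite{DMW} on the layered treewidth of almost-embeddable graphs.

\begin{theorem}[\cite{DMW,RS}]\label{thm:dmw}
For every $t$ there exists a positive integer $c_0$ such that every $K_t$-minor-free graph has a tree decomposition with adhesion sets of size at most $c_0$, in which the completion of every bag has layered treewidth at most $c_0$ after deleting at most $c_0$ vertices.
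\end{theorem}

We use the Helly property of trees: a family of subtrees with no $d$ pairwise disjoint members is met by a set of fewer than $d$ nodes. We also need three elementary lemmas. The first is due to Fraigniaud and Nisse~\cite{FN}. A tree decomposition is \emph{natural} if, for each side of each edge of the tree, the union of the bags on that side is connected or empty.

\begin{lemma}\label{lem:natural}
For every tree decomposition of a connected graph, there is a natural tree decomposition each of whose bags is contained in one of the original bags.
\end{lemma}
\begin{proof}
Among the decompositions with the latter property, take one minimizing the sum of the squares of the bag sizes. Suppose that one side of an edge $e$ induces at least two components. Each of them meets the adhesion set of $e$. Replace that side by one copy for each component, with the bags restricted to that component. The bag at the end of $e$ is properly split, so the sum decreases, a contradiction.
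\end{proof}

\begin{lemma}\label{lem:closure}
Let $\Theta$ be a tree, $\Omega$ a finite set, $\nu\colon\Omega\to V(\Theta)$ a map, and $c$ a positive integer. For each node $x$, let $A_x\subseteq\Omega$ have size at most $c$. For all $X_0\subseteq V(\Theta)$ and $Y_0\subseteq\Omega$, there is a set of nodes $X\supseteq X_0$ with $|X|\leq 6|X_0|+2|Y_0|$ such that every component of $\Theta-X$
\begin{enumerate}
\item has at most two neighbors in $X$, and\label{cl:two}
\item contains $\nu(v)$ for at most $6c$ elements $v$ of $Y_0\cup\bigcup_{x\in X}A_x$.\label{cl:weight}
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $X_0$ together with the nodes of degree at least $3$ in the minimal subtree containing $X_0$. This set $X$ has size at most $2|X_0|$ and satisfies~\ref{cl:two}. The \emph{weight} of a component is the number of elements counted in~\ref{cl:weight}. Let $\Phi$ be the sum of $\max\{0,w-3c\}$ over the weights $w$ of the components. Initially $\Phi\leq |Y_0|+2c|X_0|$.

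While some component has weight $w>6c$, add to $X$ a node $x$ that splits it into parts of weight at most $w/2$. If the component has two neighbors, also add the median of $x$ and these two neighbors. This preserves~\ref{cl:two}. The splitting decreases $\Phi$ by at least $3c$, whether zero, one, or several parts have weight above $3c$. The new sets $A_x$ increase $\Phi$ by at most $2c$. Hence there are at most $|Y_0|+2|X_0|$ steps.
\end{proof}

The third lemma is the counting argument of Grohe et al.~\cite{GKRSS}.

\begin{lemma}\label{lem:reach}
Consider a digraph on $\{1,\dots,n\}$ with out-degrees at most $k$, in which every arc $i\to j$ satisfies $j<i$ and implies $i'\to j$ for all $j<i'<i$. Then at most $\binom{q+k}{k}$ vertices are reachable from $n$ by at most $q$ arcs.
\end{lemma}
\begin{proof}
We use induction on $q+k$, and may assume that $q\geq1$ and that $n$ has a smallest out-neighbor $u$. Every vertex above $u$ has an arc to $u$. Hence the vertices above $u$ induce out-degrees at most $k-1$, and at most $\binom{q+k-1}{k-1}$ of them are reachable. An arc from a vertex above $u$ to a vertex below $u$ does not start at $n$, and it can be replaced by an arc from $u$. So all other reachable vertices are reachable from $u$ by at most $q-1$ arcs, and there are at most $\binom{q-1+k}{k}$ of them.
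\end{proof}

\section{Cores and their torsos}\label{sec:cores}

From now on, $t\geq4$ and $q\geq2$ are integers, $G$ is a $K_t$-minor-free graph, and $s=(t-1)^5$. Constants depend only on $t$ unless stated otherwise. A \emph{core} is an $(s,t-2)$-unbreakable set $W\subseteq V(G)$ such that every component of $G-W$ has at most $t-2$ neighbors.

\subsection{Complete bipartite models}

\begin{lemma}\label{lem:bipartite}
There is a constant $N$ such that, for every core $W$, there are no pairwise disjoint connected sets $R_1,\dots,R_{t-2},M_1,\dots,M_N$ in which every $M_j$ meets $W$ and is adjacent to every $R_i$.
\end{lemma}
\begin{proof}
Let $n=s+1$, and suppose that such sets exist for a sufficiently large $N$. We first simplify the sets $R_i$, discarding some of the $M_j$ along the way.

Take a spanning tree of $G[R_i]$, attach each $M_j$ to it as a leaf, and pass to the minimal subtree containing these leaves. A tree with many leaves has a vertex of large degree, or a path through many vertices of degree at least $3$. Thus we find a path $P_i$ in $R_i$ and, for many $j$, a path from $M_j$ to a vertex $x_{i,j}$ of $P_i$ with interior in $R_i\setminus V(P_i)$. These paths are pairwise disjoint outside $P_i$. Moreover, either $P_i$ is a single vertex or the vertices $x_{i,j}$ are distinct. Add the interior of each such path to its set $M_j$.

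Do this for every $i$ in turn, and then apply the Erd\H{o}s--Szekeres theorem repeatedly. We are left with sets $M_1,\dots,M_{2n+1}$ such that $x_{i,1},\dots,x_{i,2n+1}$ appear in this order on every $P_i$ that is not a single vertex.

Write $x_i=x_{i,n+1}$, let $P_i^-$ be the vertex set of the initial segment of $P_i$ ending at $x_i$, and put
\[
X=\{x_1,\dots,x_{t-2}\},\qquad \Lambda=P_1^-\cup\dots\cup P_{t-2}^-\cup M_1\cup\dots\cup M_{n+1}.
\]
For $j>n+1$, let $D_j$ be the component of $G-\Lambda$ containing $M_j$. It is adjacent to every $x_i$, either directly or through the rest of $P_i$. We claim that $N(D_j)=X$. Otherwise $D_j$ has a neighbor $u\in\Lambda\setminus X$, and there are two cases.

Suppose that $u\in M_h$ for some $h\leq n+1$. Then $M_h$ and $D_j$ are adjacent to each other and to all of $P_1^-,\dots,P_{t-2}^-$. Take $t-3$ of the sets $M_1,\dots,M_n$ other than $M_h$, and add them to distinct sets $P_i^-$. This makes the latter sets pairwise adjacent, and we obtain a model of $K_t$.

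Suppose that $u\in P_i^-\setminus\{x_i\}$ for some $i$. Then $M_{n+1}\cup\{x_i\}$ and $D_j$ are adjacent to each other, to $P_i^-\setminus\{x_i\}$, and to every other $P_{i'}^-$. Each of $M_1,\dots,M_n$ is adjacent to the last $t-2$ sets, so we obtain a model of $K_t$ in the same way.

This proves the claim. With $D=\bigcup_{j>n+1}D_j$, the pair $(D\cup X,\,V(G)\setminus D)$ is a separation of order $t-2$. Both sides contain at least $n>s$ vertices of $W$, a contradiction.
\end{proof}

\subsection{Exits}
Let $W$ be a core and let $Y\subseteq W$ with $|Y|\leq t-2$. A vertex $v\in W\setminus Y$ is an \emph{exit} of $(W,Y)$ if the neighborhood of some component of $G-W$ consists of $v$ and $t-3$ vertices of $Y$.

\begin{lemma}\label{lem:exits}
There are at most $4st$ exits of $(W,Y)$.
\end{lemma}
\begin{proof}
Fix $Y'\subseteq Y$ of size $t-3$. Let $S$ be the set of exits $v$ for which some component $K_v$ of $G-W$ has neighborhood $Y'\cup\{v\}$. There are at most $t-2$ choices of $Y'$, so it suffices to show that $|S|\leq4s$. Suppose not, and let $G'=G-Y'-\bigcup_{v\in S}K_v$.

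Assume that $G'$ has an $S$-rooted model of $K_3$. Extend each branch set by the component $K_v$ of one of its roots $v$. Add $t-4$ further components $K_v$ to distinct vertices of $Y'$. This gives a model of $K_t$ in $G$, which is impossible.

By Theorem~\ref{thm:forest}, some torso of $G'$ containing $S$ is a forest. This forest has a vertex $z$ whose deletion leaves at most $|S|/2$ vertices of $S$ in each component. The same then holds for the components of $G'-z$, and hence for those of $G-(Y'\cup\{z\})$. Collect these components until they first contain at least $|S|/4$ vertices of $S$. We obtain a separation of order $t-2$ with at least $|S|/4>s$ vertices of $W$ on each side, a contradiction.
\end{proof}

\subsection{Layers}
The torso of a core need not exclude any fixed minor. Nevertheless, it inherits the following consequence of Theorem~\ref{thm:dmw}.

\begin{lemma}\label{lem:layers}
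There is a constant $c\geq t$ such that, for every core $W$, there are a coloring $\varphi_W$ of $W$ with $3(q+1)$ colors and a tree decomposition of $J=\torso_G(W)$ with the following property. Every bag is a disjoint union $A\cup B$ with $|A|\leq c$, and there is a map $\psi\colon B\to\{1,\dots,c\}$ such that $(\varphi_W,\psi)$ is injective on $H\cap B$ for every connected set $H$ of $J-A$ on which $\varphi_W$ takes at most $q$ values.
\end{lemma}
\begin{proof}
Contract each component of $G-W$ to a vertex, called a \emph{hub}, and let $G'$ be the resulting $K_t$-minor-free graph. For $X\subseteq V(G')$, let $\overline X\subseteq W$ arise by replacing each hub in $X$ with its at most $t-2$ neighbors. For $v\in W$, let $N_v$ consist of $v$ and the hubs adjacent to $v$. Thus $v\in\overline X$ if and only if $N_v$ meets $X$.

Apply Theorem~\ref{thm:dmw} to $G'$, root the tree, and denote the bags by $V_z$. Let $A_z$ consist of the deleted vertices of $V_z$ and the adhesion set between $z$ and its parent, so $|A_z|\leq2c_0$. Let $J_z$ be the completion of $V_z$ with $A_z$ deleted. Fix a layering $\lambda_z$ and a tree decomposition of $J_z$ witnessing layered treewidth at most $c_0$.

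Add $A_z$ to every bag of this decomposition. Every clique of $J_z$ lies in a bag, so these decompositions can be joined into a tree decomposition of $G'$. Its bags have the form $A_z\cup B_0$, where $B_0$ is a bag of $J_z$. Replacing each bag $X$ by $\overline X$ gives a tree decomposition of $J$. We split its bags as $A=\overline{A_z}$ and $B=\overline{B_0}\setminus\overline{A_z}$.

Suppose that $v\in\overline{V_z}\setminus\overline{A_z}$. The connected set $N_v$ meets $V_z$ and misses $A_z$. So $z$ is the highest node whose bag meets $N_v$, and in particular $z$ is determined by $v$. If $v\in V_z$, put $\ell(v)=\lambda_z(v)$. Otherwise $N_v\cap V_z$ lies in one adhesion set and is a clique of $J_z$, and we let $\ell(v)$ be the value of $\lambda_z$ on one of its vertices. In both cases,
\begin{equation}\label{eq:near}
|\ell(v)-\lambda_z(w)|\leq1\qquad\text{for all }w\in N_v\cap V_z .
\end{equation}
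Put $\ell(v)=0$ for all remaining $v\in W$, and let $\varphi_W=\ell\bmod 3(q+1)$. Set $c=3c_0t$. By~\eqref{eq:near}, at most $c$ vertices of $B$ share a value of $\ell$. So we can choose $\psi$ such that $(\ell,\psi)$ is injective on $B$.

Now let $H$ be a connected set of $J-A$ that meets $B$, and on which $\varphi_W$ takes at most $q$ values. The set $\widehat H=\bigcup_{v\in H}N_v$ is connected in $G'-A_z$. Hence $\widehat H\cap V_z$ is connected in $J_z$, and its $\lambda_z$-values form an interval $I$. This interval contains $\ell(H\cap B)$. By~\eqref{eq:near}, any three consecutive integers in $I$ include a value of $\ell$ on $H$. If $|I|\geq3(q+1)$, then $\varphi_W$ takes at least $q+1$ values on $H$, which is false. Therefore $\varphi_W$ determines $\ell$ on $H\cap B$.
\end{proof}

\section{Strips}\label{sec:strips}

The next lemma constructs the path-like parts of our partition. It is important that $\tau$ does not depend on $d$.

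\begin{lemma}\label{lem:strip}
There is a constant $\tau$, and for every positive integer $d$ there is a constant $\gamma=\gamma(t,d)$, such that the following holds. Let $W$ be a core, and let $C$ be a connected set that meets $W$ and satisfies $N(C)\subseteq W$. Let $\calF$ be a family of connected subsets of $C$, all meeting $W$, that is closed under taking connected supersets in $C$. Suppose that
\begin{itemize}
\item[$(*)$] for every connected $D\subseteq C$, there are no $d$ pairwise disjoint members of $\calF$ that are disjoint from $D$ and adjacent to $D$.
\end{itemize}
Then there is a nonempty set $Z\subseteq C\cap W$ meeting every member of $\calF$, together with
\begin{itemize}
\item a map $\psi\colon Z\to\{1,\dots,2c\}$ and a partition of $Z$ into \emph{cells},
\item a symmetric relation under which each cell \emph{interferes} with at most $\gamma q\log q$ other cells, and
\item for each component $K$ of $G[C\setminus Z]$, a set of at most $\gamma\log q$ cells, the \emph{guards} of $K$,
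\end{itemize}
with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For each such $K$, the set $N(K)\cap Z$ is covered by at most $\tau$ connected subsets of $C\setminus K$.\label{S1}
\item For each such $K$, every vertex of $N(K)\cap Z$ lies in a guard of $K$.\label{S2}
\item Let $H\subseteq C$ be a connected set meeting $Z$ such that $\varphi_W$ takes at most $q$ values on $H\cap W$. Then either $H$ meets $q+1$ pairwise interfering cells, or there is a cell $Q$ such that: $Q$ interferes with every other cell meeting $H$; $Q$ is a guard of every component of $G[C\setminus Z]$ meeting $H$; and some value of $(\varphi_W,\psi)$ occurs exactly once on $H\cap Q$.\label{S3}
\end{enumerate}
\end{lemma}

We call $Z$, with this additional data, a \emph{strip} in $C$.

\begin{proof}
The implicit constants in this proof depend on $t$ and $d$.

\smallskip\noindent\emph{A natural decomposition.}
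Restrict the bags of the decomposition from Lemma~\ref{lem:layers} to $C$. Every component $K$ of $G[C\setminus W]$ is a component of $G-W$, so $N(K)$ is a clique of the torso. Hence we can attach a leaf bag $K\cup(N(K)\cap C)$ for each such $K$. This yields a tree decomposition of $G[C]$. Let $(\Theta,(V_x))$ be a natural one given by Lemma~\ref{lem:natural}.

For each node $x$, fix an original bag containing $V_x$. If it comes from a bag $A\cup B$ of Lemma~\ref{lem:layers}, put $A_x=A\cap C$ and $B_x=V_x\setminus A$. If it is the leaf bag of a component $K$, put $A_x=N(K)\cap C$ and $B_x=\emptyset$. Let $U_x=A_x\cup B_x$, a subset of $C\cap W$. Let $\psi_x$ agree on $B_x$ with the map from L emma~\ref{lem:layers}, and map $A_x$ injectively into $\{c+1,\dots,2c\}$. For every connected $H\subseteq C$, we have:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item if $H$ meets both $W$ and $V_x$, then $H$ meets $U_x$;\label{U1}
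\item if $H$ misses $A_x$ and $\varphi_W$ takes at most $q$ values on $H\cap W$, then $(\varphi_W,\psi_x)$ is injective on $H\cap B_x$.\label{U2}
\end{enumerate}
For~\ref{U2}, note that $H\cap W$, if nonempty, is connected in $\torso_G(W)$.

\smallskip\noindent\emph{A sequence of separators.}
Choose $v_0\in C\cap W$ and a node $x_0$ with $v_0\in V_{x_0}$. Put $D_0=L_0=Z_0=\{v_0\}$, $M_0=\emptyset$, and $X_0=\{x_0\}$.

Suppose that a connected set $D_{i-1}\subsetneq C$ has been defined. By $(*)$, the Helly property, and~\ref{U1}, there is a set $X_i$ of fewer than $d$ nodes such that $\bigcup_{x\in X_i}U_x$ meets every member of $\calF$ that is disjoint from and adjacent to $D_{i-1}$. Let $M_i$ be the union of those components of $G[C]-D_{i-1}-\bigcup_{x\in X_i}U_x$ that are adjacent to $D_{i-1}$. Put
\[
Z_i=N(D_{i-1}\cup M_i)\cap C,\qquad L_i=M_i\cup Z_i,\qquad D_i=D_{i-1}\cup L_i .
\]
The set $D_i$ is connected and contains all neighbors of $D_{i-1}$ in $C$, so the process ends with $D_i=C$.

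The sets $L_i$ partition $C$, and we call them \emph{levels}. Every edge between different levels joins $Z_i$ to $L_{i+1}$ for some $i$. We have $Z_i\subseteq\bigcup_{x\in X_i}U_x$. No component of $G[M_i]$ belongs to $\calF$, so $\bigcup_iZ_i$ meets every member of $\calF$.

\smallskip\noindent\emph{The cells.}
Let $m$ be the least integer with $2^m\geq(c+1)(q+1)$. For a level index $k$, let $\rk(k)$ be the largest $r\leq m$ such that $2^r$ divides $k$. The \emph{zone} of $k$ is the union of the levels $L_j$ with
\[
k-2^{\rk(k)}<j\leq k+2^{\rk(k)} .
\]
For $x\in X_k$, the \emph{primary set} $P(k,x)$ consists of $U_x\cap L_k$ and the vertices of $A_x$ in the zone of $k$. The primary sets with index $k$ cover $Z_k$, and each primary set meets at most $c+1$ levels.

For each $j$, let $Y_j$ be the union of the sets $A_x$ over all $x\in X_k$ and all $k$ whose zone contains $L_j$. There are $\Oh(m)$ such $k$, so $|Y_j|=\Oh(m)$. For each $v\in C$, fix a node $\nu(v)$ whose bag contains $v$. Apply Lemma~\ref{lem:closure} to $X_j$ and $Y_j$, obtaining a set $X_j'\supseteq X_j$ of size $\Oh(m)$. For $x\in X_j'$, the \emph{secondary set} $P'(j,x)$ is $U_x\cap M_j$.

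List the primary sets by non-increasing rank of their index, followed by the secondary sets. Let $Z$ be the union of all these sets, and assign each vertex of $Z$ to the first set containing it. The cells are the nonempty classes of this assignment. A cell inherits the index and the node $x$ of its set, and $\psi$ agrees with $\psi_x$ on it.

Two cells interfere if their indices differ by at most $3\cdot2^m$. Every component $K$ of $G[C\setminus Z]$ lies in some $M_j$. Its guards are the secondary cells with index $j$, and the primary cells whose index $k$ satisfies $|k-j|\leq2^{\rk(k)+1}$. Thus each cell interferes with $\Oh(2^mm)=\Oh(q\log q)$ cells, and $K$ has $\Oh(m)=\Oh(\log q)$ guards.

\smallskip\noindent\emph{Verification of \ref{S2}.}
Let $K\subseteq M_j$. A vertex of $N(K)\cap Z$ lies in $Z_{j-1}\cup L_j$. Its cell is therefore secondary with index $j$, or primary with a zone containing $L_{j-1}$ or $L_j$. In both cases it is a guard of $K$.

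\smallskip\noindent\emph{Verification of \ref{S1}.}
If $K$ misses $W$, then it is a component of $G-W$ and has at most $t-2$ neighbors. So assume that $K\subseteq M_j$ meets $W$. It misses $U_x$ for every $x\in X_j'$, and hence it misses $V_x$ by~\ref{U1}. So all bags meeting $K$ belong to one component $\Theta'$ of $\Theta-X_j'$.

The neighbors of $K$ in $Z_{j-1}$ are covered by the connected set $D_{j-1}$. Every other vertex $u\in N(K)\cap Z$ lies in $Y_j\cup\bigcup_{x\in X_j'}U_x$, and it occurs in a bag of $\Theta'$.

If $u\in V_x$ for some $x\in X_j'$, then $u\in V_{x'}$ for one of the at most two neighbors $x'$ of $\Theta'$. By naturality, each such $V_{x'}$ is contained in a connected subset of $C\setminus K$. Otherwise, $u\in Y_j\cup\bigcup_{x\in X_j'}A_x$ and $\nu(u)\in V(\Theta')$, and there are at most $6c$ such vertices. Thus~\ref{S1} holds with $\tau=6c+3$.

\smallskip\noindent\emph{Verification of \ref{S3}.}
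Suppose first that $H$ meets two levels $L_i$ and $L_{i+2^m}$. Then it meets $Z_j$ for all $i\leq j<i+2^m$. These $2^m$ sets are met in at least $2^m/(c+1)\geq q+1$ different primary cells. Each of these cells has its index within $2^m$ of some such $j$, so they pairwise interfere.

Hence we may assume that the indices of the levels met by $H$ differ by less than $2^m$. Then all cells meeting $H$ pairwise interfere. Let $P$ be the first set of our list that meets $H$, let $Q$ be its cell, and let $x$ be its node. Note that $H\cap Q=H\cap P$. We claim that $Q$ is a guard of every component meeting $H$, and that $H$ either meets $P\cap A_x$ or misses $A_x$.
\begin{itemize}
\item If $P=P'(j,x)$, then $H$ misses every $Z_i$. So $H\subseteq M_j$, and the claim follows.
\item Let $P=P(k,x)$ with $r=\rk(k)<m$. The indices $k\pm2^r$ have larger rank, so $H$ misses $Z_{k-2^r}$ and $Z_{k+2^r}$ (if the latter exists). As $H$ meets the zone of $k$, it lies in this zone, and the claim follows.
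\item Let $P=P(k,x)$ with $\rk(k)=m$. All levels met by $H$ have index within $2^{m+1}$ of $k$, which gives the statement about guards. If $H$ misses $P\cap A_x$, then it meets $L_k$. It then lies in the zone of $k$, and so it misses $A_x$.
\end{itemize}
If $H$ meets $P\cap A_x$, then any vertex in this intersection has a unique value of $\psi$ on $H\cap Q$. Otherwise, $(\varphi_W,\psi)$ is injective on $H\cap Q$ by~\ref{U2}.
\end{proof}

\section{The centered coloring}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We may assume that $G$ is connected.

Apply Theorem~\ref{thm:unbreakable} with $k=t-2$, root the tree, and denote the bags by $W_y$. Every $W_y$ is a core. Let $Y_y$ be the adhesion set between $y$ and its parent, with $Y_y=\emptyset$ at the root. Let $E_y$ be the set of exits of $(W_y,Y_y)$. For a connected set $C$, let $\topn(C)$ be the highest node whose bag meets $C$. Enlarge $\tau$ so that $\tau\geq4st$, and put $d=N(3\tau)^{t-3}$, where $N$ comes from Lemma~\ref{lem:bipartite}.

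\subsection{Pieces and clusters}
We partition $V(G)$ into \emph{pieces}, which form a rooted tree. Each piece $Z$ is chosen inside a connected set $C_Z$, called its \emph{region}, and the first region is $V(G)$. The components of $G[C_Z\setminus Z]$ are the regions of the children of $Z$. Thus every region other than the first is adjacent to the parent piece, and all its neighbors lie in ancestor pieces.

We always choose $Z$ to be a nonempty subset of $C_Z\cap W_{\topn(C_Z)}$. By induction and the properties of tree decompositions, every region $C$ then satisfies
\begin{equation}\label{eq:top}
N(C)\subseteq W_{\topn(C)} .
\end{equation}

The pieces are grouped into \emph{clusters}, which are subtrees of the tree of pieces. If a region is adjacent to at most $t-3$ clusters, its piece starts a new cluster. Otherwise, its piece joins the cluster of its parent. Hence no region is adjacent to more than $t-2$ clusters. The \emph{outer clusters} of a region are the clusters adjacent to it, other than the cluster of its own piece. There are at most $t-3$ of them.

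The piece $Z$ of a region $C$ with $y=\topn(C)$ is chosen as follows.
\begin{enumerate}[label=(\alph*)]
\item If $C$ meets $E_y$, then $Z=C\cap E_y$. This piece is \emph{thin}.\label{ra}
\item Otherwise, if $C$ has fewer than $t-3$ outer clusters, then $Z$ is a single vertex of $C\cap W_y$. This piece is \emph{thick}.\label{rb}
\item Otherwise, $Z$ is the strip given by Lemma~\ref{lem:strip} for the core $W_y$ and the family $\calF$ of all connected subsets of $C$ that meet $W_y$ and are adjacent to every outer cluster of $C$. This piece is also \emph{thick}.\label{rc}
\end{enumerate}
We regard a piece of type~\ref{rb} as a strip with one cell, which is a guard of every component. Properties \ref{S1}--\ref{S3} are then trivial. Thin pieces also satisfy~\ref{S1}, by Lemma~\ref{lem:exits}.

It remains to check $(*)$ in case~\ref{rc}. This uses the following claim, applied to the pieces already constructed.

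\begin{claim}\label{claim:path}
Let $Z_1,\dots,Z_n$ be a downward path of pieces in one cluster, starting at its first piece, and let $C_1,\dots,C_n$ be their regions. Then
\begin{enumerate}
\item $C_i$ is not adjacent to $Z_j$ for $j\leq i-3$, and\label{p:adj}
\item at most two of $Z_1,\dots,Z_n$ are thick.\label{p:thick}
\end{enumerate}
\end{claim}
\begin{proof}
We may assume that $n\geq2$. Then $C_1$ has exactly $t-3$ outer clusters, and these are the outer clusters of every $C_i$. In particular, case~\ref{rb} does not occur. Put $y_i=\topn(C_i)$, and let $i<n$.

Suppose that $y_{i+1}\neq y_i$. Then $C_{i+1}$ misses $W_{y_i}$, and by~\eqref{eq:top} it is a component of $G-W_{y_i}$. It has at most $t-2$ neighbors and is adjacent to $t-2$ clusters. Therefore
\begin{equation}\label{eq:exact}
\text{$N(C_{i+1})$ consists of one vertex of $Z_i$ and one vertex of each outer cluster.}
\end{equation}

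Suppose instead that $y_{i+1}=y_i$. Then $Z_i$ is thin, since a thick piece $Z_i$ meets every member of its family $\calF$, and $C_{i+1}$ would be such a member. So $C_{i+1}$ misses $E_{y_i}$, and $Z_{i+1}$ is thick. Hence three consecutive nodes $y_i$ are never equal, and~\eqref{eq:exact} gives~\ref{p:adj}.

We have also seen that $y_{i+1}\neq y_i$ whenever $Z_i$ is thick. So at most one thick piece $Z_i$ has $y_i=y_1$. Suppose that $Z_i$ is thick, $y_i\neq y_1$, and $i<n$. The $t-3$ vertices of outer clusters in~\eqref{eq:exact} lie in $N(C_1)\subseteq W_{y_1}$ and also in $W_{y_i}$. Hence they lie in $Y_{y_i}$. The remaining vertex in~\eqref{eq:exact} lies in $C_i$, which is disjoint from $Y_{y_i}$. This vertex is therefore in $E_{y_i}$, contrary to $Z_i$ being thick. This proves~\ref{p:thick}.
\end{proof}

Now let $C$ be a region in case~\ref{rc}. By Claim~\ref{claim:path}\ref{p:adj}, it is adjacent to at most three pieces of each outer cluster. By~\ref{S1}, its neighbors in such a piece $Z'$ are covered by at most $\tau$ connected subsets of $C_{Z'}\setminus K$, where $K$ is the region of the child of $Z'$ that contains $C$. These covering sets are disjoint from $C$, and those for different pieces are disjoint from each other.

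Suppose that $(*)$ fails for a connected set $D$. By the choice of $d$, some $N$ of the $d$ members are adjacent to the same covering set of each of the $t-3$ outer clusters. These $t-3$ sets, the set $D$, and the $N$ members contradict Lemma~\ref{lem:bipartite}. So the construction is well defined.

\subsection{Reachable pieces}
Write $Z\to Z'$ if the piece $Z'$ is adjacent to $C_Z$, in which case $Z'$ is a proper ancestor of $Z$. Let $R(Z)$ be the set of pieces other than $Z$ that are reachable from $Z$ by at most $q$ arcs.

\begin{claim}\label{claim:count}
The set $R(Z)$ contains $\Oh(q^{t-3})$ thick pieces and $\Oh(q^{t-2})$ thin pieces.
\end{claim}
\begin{proof}
Consider, in order, the clusters on the path from the root to $Z$. Draw an arc from each of them to every cluster adjacent to the region of its first piece. The regions are nested, so this digraph satisfies the hypothesis of Lemma~\ref{lem:reach} with $k=t-3$. An arc between pieces in different clusters gives an arc between these clusters. Hence $R(Z)$ meets at most $\binom{q+t-3}{t-3}$ clusters.

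Fix one such cluster, and let $Z_1,\dots,Z_n$ be its pieces on the path from the root to $Z$. At most two of them are thick. By Claim~\ref{claim:path}\ref{p:adj}, an arc from $Z_i$ or from a descendant of $Z_i$ cannot end in $Z_j$ with $j\leq i-3$. So $R(Z)$ contains at most $2q+1$ of these pieces.
\end{proof}

\subsection{The colors}
Going from the root downwards, we assign a \emph{class} to every thin piece and to every cell of a thick piece.

A thin piece $Z$ receives a class different from those of the thin pieces in $R(Z)$. By Claim~\ref{claim:count}, $\Oh(q^{t-2})$ classes suffice.

The cells of a thick piece $Z$ receive classes so that interfering cells get different classes. In addition, for every thick $Z'\in R(Z)$, all cells of $Z$ avoid the classes of the guards of the component of $G[C_{Z'}\setminus Z']$ that contains $C_Z$. Since $t\geq4$, a greedy choice needs only
\[
\Oh(q\log q)+\Oh(q^{t-3})\cdot\Oh(\log q)=\Oh(q^{t-3}\log q)
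\]
classes.

Thin and thick pieces use disjoint palettes. A vertex of a thin piece is colored with the class of the piece and its position in an enumeration of the piece. A vertex $v$ of a thick piece $Z$, with $y=\topn(C_Z)$, is colored with the class of its cell, $\varphi_{W_y}(v)$, and $\psi(v)$. The total number of colors is
\[
\Oh(q^{t-2})\cdot4st+\Oh(q^{t-3}\log q)\cdot3(q+1)\cdot2c=\Oh(q^{t-2}\log q).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that this coloring is $q$-centered. Let $H$ be a connected set that receives at most $q$ colors. Let $Z^*$ be the highest piece meeting $H$, so that $H\subseteq C_{Z^*}$.

We first show that $Z^*\in R(Z)$ for every other piece $Z$ meeting $H$. Put $Z_0=Z$ and choose $w_0\in H\cap Z_0$. As long as $Z_{j-1}\neq Z^*$, the set $H$ meets $C_{Z_{j-1}}$ but is not contained in it. So $H$ has a vertex $w_j\in N(C_{Z_{j-1}})$, and we let $Z_j$ be the piece containing $w_j$. We obtain a directed path $Z_0\to\dots\to Z_n=Z^*$.

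Suppose that $n\geq q$, and let $0\leq i<j\leq q$. Then $Z_j\in R(Z_i)$. If one of these two pieces is thin, then $w_i$ and $w_j$ have different colors. If both are thick, then $w_j$ is adjacent to the component of $G[C_{Z_j}\setminus Z_j]$ that contains $C_{Z_i}$. By~\ref{S2}, its cell is a guard of this component, and again the colors differ. So $H$ receives $q+1$ colors, a contradiction. Hence $n<q$ and $Z^*\in R(Z)$.

If $Z^*$ is thin, then no other thin piece meeting $H$ has the same class. So every vertex of $H\cap Z^*$ has a unique color in $H$.

Assume that $Z^*$ is thick, and let $y=\topn(C_{Z^*})$. The region $C_{Z^*}$ misses $E_y$, and every region inside it that meets $W_y$ has top node $y$. Hence every vertex of $H\cap W_y$ lies in a thick piece, and its color records its value of $\varphi_{W_y}$. In particular, $\varphi_{W_y}$ takes at most $q$ values on $H\cap W_y$. Moreover, $H$ does not meet $q+1$ pairwise interfering cells of $Z^*$.

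Let $Q$ be the cell given by~\ref{S3}. The other cells of $Z^*$ meeting $H$ interfere with $Q$, so their classes differ from that of $Q$. Every other thick piece meeting $H$ can reach $Z^*$ by at most $q$ arcs and lies in a component guarded by $Q$. So its cells also avoid the class of $Q$. Finally, some value of $(\varphi_{W_y},\psi)$ occurs exactly once on $H\cap Q$. The vertex with this value has a unique color in $H$.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} determines the exponent, but it leaves a logarithmic gap. The logarithm enters only through the guards in Lemma~\ref{lem:strip}.

\begin{problem}
Is $\cen_q(G)=\Oh(q^{t-2})$ for $K_t$-minor-free graphs $G$, for every $t\geq5$?
\end{problem}

A positive answer for $t=5$ would also improve the bound of~\cite{DFMS} for planar graphs.

For an arbitrary excluded minor $X$, the exponent is determined in~\cite{HLMR} up to an additive error of one. It is determined there exactly when $X$ is planar, and Theorem~\ref{thm:main} adds the case when $X$ is complete.

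\begin{problem}
Determine the exponent of $\cen_q$ on $X$-minor-free graphs for every graph $X$.
\end{problem}

Our argument relies on the exact order $t-2$ of the separations in Lemmas~\ref{lem:bipartite} and~\ref{lem:exits}. Further exact obstruction theorems for torsos, of the kind requested in~\cite{DHMMRS}, may help with other excluded minors.

\end{document}
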